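\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\QQ{{\mathbb Q}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}
\newcommand\OOO{{\mathcal O}}
\newcommand\SSS{{\mathcal S}}
\newcommand\TTT{{\mathcal T}}
\newcommand\JJJ{{\mathcal J}}
\newcommand\fa{{\mathfrak a}}
\newcommand\ord{\operatorname{ord}}
\newcommand\lct{\operatorname{lct}}
\newcommand\trop{\operatorname{trop}}
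\newcommand\Proj{\operatorname{Proj}}
\newcommand\bangle[1]{\langle #1 \rangle}

\begin{document}

\title[Divisors of bounded log discrepancy]
{On the extraction of divisors of bounded log discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a divisor of bounded log discrepancy over a
$\QQ$-factorial klt variety is extracted by a bounded number of
log canonical blow-ups. This holds in every dimension, and the bound
does not depend on the singularity. It applies to the divisors
computing minimal log discrepancies and to the exceptional divisors
of all divisorial contractions of the minimal model program.
A main step is to show that a vertex of a log canonical threshold
polytope on a $d$-fold has at most $d$ non-zero coordinates.
\end{abstract}

\maketitle

\section{Introduction}

How many blow-ups does it take to reach a divisor that computes a
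minimal log discrepancy? On a smooth surface, one weighted blow-up is
enough by a theorem of Kawakita~\cite{Ka17}; for singular surfaces,
see Liu and Xie~\cite{LiXi}. Ishii~\cite{Is} conjectured that $d-1$
weighted blow-ups suffice on a smooth $d$-fold, and she proved this for
general real ideals on threefolds. Her question is a geometric
counterpart of the boundedness conjecture of Musta\c{t}\u{a} and
Nakamura~\cite{MuNa}, which concerns a fixed germ.
The conjecture of Han, Liu and Luo~\cite{HaLiLu} goes further and
predicts a bound that does not depend on the germ.

We treat the problem of bounding the number of blow-ups uniformly over
all klt singularities of a given dimension. These singularities have
unbounded embedding dimension and Cartier index, and they carry no
intrinsic notion of a weighted blow-up. The usual substitute is a
\emph{log canonical blow-up}, or \emph{lc blow-up}: a projective
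birational morphism $Y' \to Y$ whose exceptional locus is an anti-ample
prime divisor~$G$ such that $(Y',G)$ is log canonical;
see~\cite{IsPr}. From dimension three on, a divisor computing a minimal
log discrepancy need not arise from a single lc blow-up;
see~\cite{Ka17} and Example~\ref{ex:two}.
Our main result says that boundedly many of them always suffice.
We write $A_{X,B}(E)$ for the log discrepancy of a divisor $E$ with
respect to a pair $(X,B)$.

\begin{theorem}\label{thm:main}
Fix a positive integer $d$, a real number $a \ge 0$ and a set
$\Gamma \subseteq [0,1]$ satisfying the descending chain condition.
Then there is an integer $\ell = \ell(d,\Gamma,a)$ with the following
property. Let $X$ be a $\QQ$-factorial klt variety of dimension~$d$,
let $(X,B)$ be a log canonical pair with coefficients in $\Gamma$, and
let $E$ be a prime divisor over $X$ with $A_{X,B}(E) \le a$.
Then there is a sequence
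$$
X_k \longrightarrow X_{k-1} \longrightarrow \cdots
\longrightarrow X_0 = X,
\qquad k \le \ell,
$$
of $\QQ$-factorial klt varieties such that the following statements hold:
\begin{enumerate}
\item
$X_j$ is an lc blow-up of a neighbourhood of the generic point of the
centre of $E$ on $X_{j-1}$.
\item
$X_j$ together with the reduced exceptional divisor of $X_j \to X$ is
log canonical.
\item
$E$ is a divisor on $X_k$.
\end{enumerate}
\end{theorem}

An arbitrary log canonical pair is covered after passing to a
$\QQ$-factorial dlt modification. The bound on the log discrepancy is
needed already for $X = \CC^2$; see Example~\ref{ex:puiseux}.
For $d \ge 3$, we know of no earlier bound of this kind that is valid for
all klt singularities, even if $B = 0$.
Let us also say what the theorem does not give.
The number $\ell$ is not explicit, and lc blow-ups are more general than
weighted ones. Hence we do not obtain Ishii's value $d-1$.
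Nor do we bound $A_{X,0}(E)$, as is asked in~\cite{HaLiLu}.

Landi~\cite[Cor.~1.4]{La} has shown that minimal log discrepancies are at
most the dimension. We use his result only for the first of our two
applications.

\begin{corollary}\label{cor:mld}
Let $(X,B)$ be as in Theorem~\ref{thm:main}. Then every divisor
computing the minimal log discrepancy of $(X,B)$ at a point of $X$ is
extracted by a number of lc blow-ups that is bounded in terms of $d$
and~$\Gamma$.
\end{corollary}

The second application concerns divisorial contractions. For terminal
threefolds, those ending in a quotient singularity or a smooth point are
weighted blow-ups~\cite{Km,Ka01}. The following holds in all dimensions,
with no assumption on the discrepancy.

\begin{corollary}\label{cor:contr}
Let $Y \to X$ be a projective birational morphism of $\QQ$-factorial klt
varieties of dimension $d$ whose exceptional locus is a prime
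divisor~$E$. Then $E$ is extracted from $X$ by a number of lc blow-ups
that is bounded in terms of~$d$ alone.
\end{corollary}

The proof of Theorem~\ref{thm:main} combines the boundedness of
complements~\cite{Bi} and the ascending chain condition for log canonical
thresholds~\cite{HMX} with the following polyhedral statement.

\begin{theorem}\label{thm:polytope}
Let $Y$ be a klt variety of dimension $d$ and let $D_1,\ldots,D_m$ be
effective $\QQ$-Cartier $\QQ$-divisors through a point $y \in Y$.
Consider the polytope
$$
P \ := \ \{t \in \RR^m_{\ge 0}; \
(Y, t_1D_1 + \ldots + t_mD_m) \text{ is log canonical at } y\}.
$$
Then every point of an $e$-dimensional face of $P$ has at most $d+e$
non-zero coordinates.
\end{theorem}

These ingredients fit together as follows. Until $E$ is extracted, one
lc blow-up and one new boundary divisor lower the log discrepancy of $E$
by a definite amount. If Theorem~\ref{thm:main} failed, we could add
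arbitrarily many such divisors, each with the largest possible
coefficient. In the limit, these coefficients would form a vertex of a
threshold polytope with more than $d$ non-zero coordinates.

\tableofcontents

\section{Log canonical blow-ups}\label{sec:blowups}

This section introduces towers of lc blow-ups. Its result,
Proposition~\ref{prop:plt}, says that one such blow-up makes a log
canonical pair plt at the centre of a prescribed divisor.

We work with quasiprojective varieties over $\CC$ and follow the
terminology of~\cite{KM,Ko}. Points need not be closed. From now on, the
\emph{centre} of a prime divisor $F$ over~$Y$ means the generic point of
its image in $Y$. We say that $F$ \emph{passes through} $y \in Y$ if $y$
lies in the closure of the centre. An \emph{lc place} of a log canonical
pair $(Y,\Delta)$ is a prime divisor $F$ over $Y$ with
$A_{Y,\Delta}(F) = 0$.

We call $(Y,\Delta)$ \emph{admissible} if $Y$ is $\QQ$-factorial and klt,
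$\Delta$ is effective and $(Y,\Delta)$ is log canonical.
Recall that if $W \to Y$ is a projective birational morphism of normal
varieties and $Y$ is $\QQ$-factorial, then the exceptional locus is the
support of an effective, relatively anti-ample Cartier divisor;
see~\cite[Lem.~2.62]{KM}.

\begin{definition}\label{def:blowup}
Let $(Y,\Delta)$ be admissible. An \emph{lc blow-up of $(Y,\Delta)$} is a
projective birational morphism $\pi \colon Y' \to Y$ such that $Y'$ is
normal and $\QQ$-factorial, the exceptional locus is a prime divisor $G$,
and $(Y',\Delta')$ is log canonical, where
$$
\Delta' \ := \ \pi^{-1}_*\Delta + G .
$$
We refer to $\Delta'$ as the \emph{log transform} of $\Delta$.
\end{definition}

\begin{remark}\label{rem:basic}
In the situation of Definition~\ref{def:blowup} we have the following.
\begin{enumerate}
\item
The pair $(Y',\Delta')$ is admissible and $-G$ is $\pi$-ample. Thus
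$Y' = \Proj \bigoplus_{k \ge 0} \fa_k(G)$, where
$\fa_k(G) \subseteq \OOO_Y$ is the ideal of functions of order at
least $k$ along~$G$.
\item
We have $K_{Y'} + \Delta' = \pi^*(K_Y+\Delta) + A_{Y,\Delta}(G)\,G$.
Hence $A_{Y',\Delta'}(E) \le A_{Y,\Delta}(E)$ holds for every prime
divisor $E$ over $Y$, with equality if $G$ is an lc place.
\item
If $0 \le \Theta \le \Delta$, then $\pi$ is also an lc blow-up
of $(Y,\Theta)$.
\end{enumerate}
\end{remark}

\begin{definition}\label{def:tower}
Let $(Y,\Delta)$ be admissible and $E$ a prime divisor over $Y$.
A \emph{tower over $(Y,\Delta)$ along $E$} is a finite succession of
operations of two kinds: replacing the variety with an open neighbourhood
of the centre of $E$, and replacing the pair with an lc blow-up of it,
equipped with the log transform. The \emph{length} of the tower is the
number of blow-ups. The tower \emph{extracts} $E$ if $E$ is a divisor on
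its last variety.
\end{definition}

\begin{proposition}\label{prop:plt}
Let $(Y,B)$ be admissible and $E$ a prime divisor over~$Y$. Then there is
a morphism $Y' \to Y$, which is either the identity or an lc blow-up
extracting an lc place of $(Y,B)$, such that the log transform $(Y',B')$
is plt at the centre of $E$.
\end{proposition}

We first recall how lc places are extracted.

\begin{lemma}\label{lem:extract}
Let $(Y,B)$ be admissible and $G$ an lc place which is exceptional
over $Y$. Then there is an lc blow-up $Y' \to Y$ of $(Y,B)$ with
exceptional divisor~$G$, and $Y'$ is of Fano type over $Y$.
\end{lemma}

\begin{proof}
For small $\varepsilon > 0$, the pair $(Y,(1-\varepsilon)B)$ is klt and
$G$ has log discrepancy less than one with respect to it.
By~\cite[Cor.~1.4.3]{BCHM} there is a projective birational morphism
$Y' \to Y$ with $Y'$ $\QQ$-factorial and $G$ as its only exceptional
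divisor. The log transform of $B$ is its crepant pullback and hence is log
canonical. Adding a small multiple of $G$ to the crepant pullback of
$(1-\varepsilon)B$ gives a klt pair whose log canonical divisor is
anti-ample over $Y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plt}]
Take a $\QQ$-factorial dlt modification $(W,B_W) \to (Y,B)$;
see~\cite[Thm.~1.34]{Ko}. All its exceptional divisors are lc places.
Let $w \in W$ be the centre of $E$ and let $E_1,\ldots,E_m$ be the
components of $\lfloor B_W \rfloor$ through $w$. If $m = 0$, then no
exceptional divisor contains $w$. So $W \to Y$ is an isomorphism at $w$,
the pair is klt there, and we take $Y' = Y$.

Assume $m \ge 1$. The lc centres of $(W,B_W)$ are the strata of
$\lfloor B_W \rfloor$, and the pair has simple normal crossings at their
generic points; see~\cite[Thm.~4.16]{Ko}. The lc places are the monomial
divisors over the strata. The components of $E_1 \cap \ldots \cap E_m$
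have codimension $m$. They are disjoint, because an intersection of lc
centres is a union of lc centres. Let $Z$ be the component containing $w$.

Choose positive integers $k_1,\ldots,k_m$ such that each $k_jE_j$ is
Cartier and $\ord_E(k_jE_j)$ does not depend on $j$. Let $W' \to W$ be
the normalized blow-up of
$$
\mathcal{I} \ := \ \OOO_W(-k_1E_1) + \ldots + \OOO_W(-k_mE_m).
$$
Its fibres have dimension at most $m-1$. Hence each of its exceptional
divisors dominates a component of $E_1 \cap \ldots \cap E_m$. Over the
generic point of such a component, the blow-up extracts just the monomial
divisor with weights proportional to $(1/k_1,\ldots,1/k_m)$. Denote the
one over $Z$ by $G$; for $m = 1$ this means $W' = W$ and $G = E_1$.
All exceptional divisors of $W' \to Y$ are thus lc places of $(Y,B)$.

Let $w' \in W'$ be the centre of $E$ and let $g_j$ be an equation for
$k_jE_j$ at $w$. One of the $g_j$ generates $\mathcal{I}\OOO_{W',w'}$, and
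all of them have the same order along $E$. So the quotients $g_i/g_j$ are
units at $w'$. Now let $F$ be an lc place passing through $w'$. Then $F$
passes through $w$, and so it is monomial with respect to some of the
$E_j$. Moreover, all $\ord_F(g_j)$ are equal. This forces $F = G$.
Consequently, the crepant pullback of $(Y,B)$ is plt at $w'$, and no
exceptional divisor of $W' \to Y$ other than $G$ contains $w'$.

If $G$ is not exceptional over $Y$, then $W' \to Y$ is an isomorphism at
$w'$ and we take $Y' = Y$. Otherwise, let $Y' \to Y$ be the extraction of
$G$ provided by Lemma~\ref{lem:extract}. It remains to see that
$W' \dashrightarrow Y'$ is an isomorphism at $w'$. We may assume that $Y$
is affine. Choose an effective exceptional Cartier divisor $D$ on $W'$
with $-D$ very ample, and let $f > 0$ be the coefficient of $G$ in $D$.
Pick $h \in H^0(W',-D) \subseteq \OOO(Y)$ generating $\OOO_{W'}(-D)$
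at~$w'$. Near $w'$, the divisor of $h$ is $fG$. Therefore
$$
\bigcup_{k \ge 0} H^0(W',-kD)\,h^{-k}
\ \subseteq \
\bigcup_{k \ge 0} \fa_{kf}(G)\,h^{-k}
\ \subseteq \
\OOO_{W',w'} .
$$
The first ring is the coordinate ring of an affine neighbourhood of $w'$,
and the second is that of an affine open subset of $Y'$. Hence
$\OOO_{W',w'}$ is a localization of the second ring as well. It is the
local ring of $Y'$ at the centre of $E$.
\end{proof}

\section{Lowering the log discrepancy}\label{sec:gain}

Here we show that, after at most one lc blow-up, the boundary can be
enlarged in such a way that the log discrepancy of a given divisor drops
by a uniform amount.

\begin{proposition}\label{prop:gain}
For all positive integers $d,n$ there is a positive integer $N$ with the
following property. Let $(Y,\Delta)$ be an admissible pair of dimension $d$
with $n\Delta$ integral, and let $E$ be a prime divisor over $Y$. Then there
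is a tower $(Y',\Delta')$ over $(Y,\Delta)$ along $E$ of length at most one
such that one of the following holds:
\begin{enumerate}
\item
$E$ is a divisor on $Y'$.
\item
There is an effective integral divisor $H$ on $Y'$ such that
$(Y',\Delta' + \frac{1}{N}H)$ is log canonical and
$$
A_{Y',\,\Delta' + \frac{1}{N}H}(E) \ \le \ A_{Y,\Delta}(E) - \frac{1}{N}.
$$
\end{enumerate}
\end{proposition}

The proof rests on the birational case of Birkar's theorem on complements.

\begin{theorem}[{\cite[Thm.~1.8]{Bi}}]\label{thm:birkar}
For all positive integers $d,n$ there is a positive multiple $N(d,n)$ of $n$
with the following property. Let $\pi \colon V \to Y$ be a projective
birational morphism of normal $d$-folds with $V$ of Fano type over~$Y$.
Let $(V,\Theta)$ be log canonical with $n\Theta$ integral and
$-(K_V+\Theta)$ nef over $Y$. Then, after shrinking $Y$ around any given
point, there is a divisor $\Theta^+ \ge \Theta$ such that $(V,\Theta^+)$ is
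log canonical and $N(d,n)(K_V+\Theta^+) \sim 0$.
\end{theorem}

In this situation, $(V,\Theta^+)$ is the crepant pullback of
$(Y,\pi_*\Theta^+)$. So the latter pair is log canonical and its log
discrepancies are integral multiples of $1/N(d,n)$.

\begin{proof}[Proof of Proposition~\ref{prop:gain}]
Set $n_1 := N(d,n)$ and $N := N(d,n_1)$. We shrink all varieties freely
around the centre of $E$. Theorem~\ref{thm:birkar}, applied to the identity
of~$Y$, yields a log canonical pair $(Y,B)$ with $B \ge \Delta$ and
$n_1(K_Y+B) \sim 0$. Let $(Y',B')$ be as in Proposition~\ref{prop:plt}.
By Remark~\ref{rem:basic}, this gives a tower $(Y',\Delta')$ over
$(Y,\Delta)$ of length at most one, and we have
$$
B' \ge \Delta',
\qquad
n_1(K_{Y'}+B') \sim 0,
\qquad
A_{Y',B'}(E) = A_{Y,B}(E) \le A_{Y,\Delta}(E).
$$
Let $y' \in Y'$ be the centre of $E$. If $y'$ has codimension one, then
(i) holds. Assume that it has codimension at least two.

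Choose an effective Cartier divisor $D$ through $y'$ which contains no
component of $\lfloor B' \rfloor$. Since $(Y',B')$ is plt at $y'$, the
threshold $t := \lct_{y'}(Y',B';D)$ is positive. Let $F$ be a divisor
computing it. So $F$ passes through $y'$, it is an lc place of
$(Y',B'+tD)$, and $A_{Y',B'}(F) > 0$.

If $F$ is exceptional over $Y'$, let $\pi \colon V \to Y'$ be its
extraction from Lemma~\ref{lem:extract}. Otherwise let $\pi$ be the
identity. Let $\Theta$ be obtained from $\pi^{-1}_*B'$ by raising the
coefficient of $F$ to one. Then $(V,\Theta)$ is log canonical, as $\Theta$
is at most the crepant pullback of $B'+tD$. Moreover, $n_1\Theta$ is
integral and
$$
-(K_V+\Theta) \ = \ -\pi^*(K_{Y'}+B') - A_{Y',B'}(F)\,F
$$
is nef over $Y'$. Theorem~\ref{thm:birkar} provides a log canonical pair
$(Y',B'')$ with $B'' \ge B'$ and $N(K_{Y'}+B'') \sim 0$ which has $F$ as an
lc place.

As $F$ is not an lc place of $(Y',B')$, the support of $B''-B'$ contains the
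centre of $F$, and hence it contains $y'$. Thus
$A_{Y',B''}(E) < A_{Y',B'}(E)$. Both numbers lie in $\frac{1}{N}\ZZ$, so they
differ by at least $1/N$. Statement~(ii) follows with
$H := N(B''-\Delta')$.
\end{proof}

\section{Threshold polytopes and tropicalization}\label{sec:polytopes}

We now prove Theorem~\ref{thm:polytope} by showing that the relevant normal
cones of the threshold polytope lie in a tropical set of dimension at most
$d$. From this we derive the following bound, which is the form needed in
Section~\ref{sec:proof}.

\begin{proposition}\label{prop:flag}
Fix positive integers $d,n$ and positive real numbers $c_1,\ldots,c_k$.
For $i \in \NN$, let $(Y_i,\Delta_i)$ be an admissible pair of dimension $d$
with $n\Delta_i$ integral, and let $H_{i,1},\ldots,H_{i,k}$ be effective
integral divisors through a point $y_i \in Y_i$. Put
$\Delta_{i,j} := \Delta_i + c_1H_{i,1} + \ldots + c_jH_{i,j}$ for
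$0 \le j \le k$. Assume that $(Y_i,\Delta_{i,k})$ is log canonical at $y_i$
for all $i$, and that
$$
\lim_{i \to \infty} \lct_{y_i}(Y_i,\Delta_{i,j-1};H_{i,j}) \ = \ c_j
\qquad \text{for } j = 1,\ldots,k.
$$
Then $k \le d$.
\end{proposition}

We use two results from the literature. The first is the summation formula
for multiplier ideals. It is due to Musta\c{t}\u{a}~\cite{Mu} and
Takagi~\cite{Ta}; for any number of summands, see Jow and Miller~\cite{JoMi}.

\begin{theorem}\label{thm:sum}
Let $Y$ be a normal $\QQ$-Gorenstein variety, let $\fa_1,\ldots,\fa_m$ be
non-zero ideal sheaves and let $\tau > 0$. Then
$$
\JJJ\bigl(Y,(\fa_1+\ldots+\fa_m)^\tau\bigr)
\ = \
\sum_{\substack{\mu_1+\ldots+\mu_m = \tau \\ \mu_j \ge 0}}
\JJJ(Y,\fa_1^{\mu_1}\cdots\fa_m^{\mu_m}).
$$
\end{theorem}

The second is due to Hacon, McKernan and Xu.

\begin{theorem}[{\cite[Thms.~1.1 and~1.11]{HMX}}]\label{thm:acc}
Fix positive integers $d,n$ and a set $J \subseteq \RR_{>0}$ satisfying the
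descending chain condition. Let $L(d,n,J)$ be the set of all thresholds
$\lct_y(Y,\Delta;H)$, where $(Y,\Delta)$ is log canonical of dimension $d$,
the divisor $n\Delta$ is integral, and $H$ is an $\RR$-Cartier divisor
through $y$ with coefficients in $J$.
\begin{enumerate}
\item
The set $L(d,n,J)$ satisfies the ascending chain condition.
\item
The closure of $L(d,n,\ZZ_{>0})$ consists of rational numbers.
\end{enumerate}
\end{theorem}

By (i), the closure of $L(d,n,J)$ satisfies the ascending chain condition as
well. Moreover, if a sequence $t_i$ in $L(d,n,J)$ has $\liminf t_i \ge c$,
then $t_i \ge c$ holds for almost all $i$.

\begin{construction}\label{constr:trop}
Let $Y$, $y$ and $D_1,\ldots,D_m$ be as in Theorem~\ref{thm:polytope}.
For a prime divisor $F$ over $Y$, set
$$
v_F \ := \ (\ord_F D_1,\ldots,\ord_F D_m) \ \in \ \QQ^m_{\ge 0}.
$$
The \emph{tropicalization} $\trop_y(D_1,\ldots,D_m)$ is the union of the
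rays $\RR_{\ge 0}v_F$, where $F$ runs through the prime divisors over $Y$
passing through $y$.

Fix a log resolution of $(Y, D_1+\ldots+D_m)$. Let $F_1,\ldots,F_r$ be those
exceptional divisors and components of the strict transforms that pass
through $y$. Then
$$
P \ = \ \{t \in \RR^m_{\ge 0}; \
\bangle{t,v_{F_\alpha}} \le A_{Y,0}(F_\alpha)
\text{ for } \alpha = 1,\ldots,r\}.
$$
Thus $P$ is a rational polytope of dimension $m$; it is the LCT-polytope of
Libgober and Musta\c{t}\u{a}~\cite{LiMu}. For any $F$ passing through $y$, we
have $v_F = \sum_\alpha \ord_F(F_\alpha)\,v_{F_\alpha}$, and at most $d$ of
the $F_\alpha$ contain the centre of $F$. Hence $\trop_y(D_1,\ldots,D_m)$ is
contained in a finite union of cones of dimension at most $d$.
\end{construction}

In the next lemma, the summation formula produces a valuation with prescribed
values. Xu and Zhuang~\cite{XuZh} use the formula in a similar way to prove a
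convexity property of log canonical thresholds.

\begin{lemma}\label{lem:normalcone}
In the setting of Construction~\ref{constr:trop}, let $t \in P$ have only
positive coordinates, and consider the normal cone
$$
\sigma \ := \ \{\lambda \in \RR^m; \
\bangle{s,\lambda} \le \bangle{t,\lambda} \text{ for all } s \in P\}.
$$
Then every rational point of $\sigma$ lies in $\trop_y(D_1,\ldots,D_m)$.
In particular, $\dim \sigma \le d$.
\end{lemma}

\begin{proof}
As all $t_j$ are positive, $\sigma$ is generated by some of the
$v_{F_\alpha}$. So it is a rational cone inside $\RR^m_{\ge 0}$. Let
$0 \ne \lambda \in \sigma$ be rational. Choose $M > 0$ such that
$(M/\lambda_j)D_j$ is Cartier whenever $\lambda_j > 0$, and set
$$
\fa \ := \ \sum_{\lambda_j > 0} \OOO_Y\bigl(-(M/\lambda_j)D_j\bigr).
$$
Let $0 < \tau < \lct_y(\fa)$. Then $\JJJ(Y,\fa^\tau)$ is trivial at $y$. Since
$\OOO_{Y,y}$ is local, one of the summands in Theorem~\ref{thm:sum} is trivial
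at $y$. Let $\mu_j$ be its exponents. Put $s_j := M\mu_j/\lambda_j$ if
$\lambda_j > 0$ and $s_j := 0$ otherwise. Then $s \in P$, and so
$M\tau = \bangle{s,\lambda} \le \bangle{t,\lambda}$. This shows
$$
M \lct_y(\fa) \ \le \ \bangle{t,\lambda}.
$$
Let $F$ be a divisor computing $\lct_y(\fa)$ and set
$\kappa := M/\ord_F(\fa)$. By the definition of $\fa$ we have
$\kappa v_F \ge \lambda$ in every coordinate. Using $t \in P$, we obtain
$$
\bangle{t,\lambda}
\ \le \ \bangle{t,\kappa v_F}
\ \le \ \kappa A_{Y,0}(F)
\ = \ M\lct_y(\fa)
\ \le \ \bangle{t,\lambda}.
$$
Thus $\bangle{t,\kappa v_F - \lambda} = 0$. As all $t_j$ are positive, we
conclude $\lambda = \kappa v_F$. The bound on the dimension follows because
the rational points are dense in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:polytope}]
Let $t \ne 0$ lie on an $e$-dimensional face of $P$. Omitting the divisors
$D_j$ with $t_j = 0$ replaces $P$ with a face containing $t$. So we may assume
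that all $t_j$ are positive. The normal cone of $P$ at $t$ has dimension at
least $m-e$. Lemma~\ref{lem:normalcone} gives $m - e \le d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:flag}]
Set $c := (c_1,\ldots,c_k)$ and consider the polytopes
$$
Q_i \ := \ \Bigl\{q \in \RR^k_{\ge 0}; \
\Bigl(Y_i, \Delta_i + \sum_j q_jH_{i,j}\Bigr)
\text{ is log canonical at } y_i\Bigr\}
\ \subseteq \ [0,1]^k .
$$
They contain $c$ and are stable under decreasing coordinates within
$\RR^k_{\ge 0}$.

Every vertex of $Q_i$ has at most $d$ non-zero coordinates. If $\Delta_i$ does
not contain $y_i$, this is Theorem~\ref{thm:polytope}. Otherwise, $Q_i$ is the
slice $t_0 = 1$ of the threshold polytope of
$\Delta_i,H_{i,1},\ldots,H_{i,k}$. A vertex of the slice lies on a face of
dimension at most one. So it has at most $d+1$ non-zero coordinates, and $t_0$
is one of them.

By Carath\'eodory's theorem, $c$ is a convex combination of $k+1$ vertices of
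$Q_i$. Pass to a subsequence along which these vertices and their weights
converge. This gives a convex combination
$$
c \ = \ \theta_0q^0 + \ldots + \theta_kq^k,
$$
where each $q^s$ is a limit of points of the $Q_i$ and has at most $d$
non-zero coordinates.

Let $q$ be one of the $q^s$. We claim that $q \in Q_i$ holds for almost all
$i$; compare the strong ascending chain condition of~\cite{LiMu,HaLiQi}.
We may assume $q \ne 0$. For every $0 < \tau < 1$ we have $\tau q \in Q_i$ for
almost all $i$. Hence
$$
\liminf_{i \to \infty}\
\lct_{y_i}\Bigl(Y_i,\Delta_i;\sum_j q_jH_{i,j}\Bigr) \ \ge \ 1 .
$$
The coefficients of $\sum q_jH_{i,j}$ lie in the monoid generated by the $q_j$,
which satisfies the descending chain condition. By Theorem~\ref{thm:acc}~(i),
almost all of these thresholds are at least one. This proves the claim.

Now suppose that $q$ and $c$ agree in their first $j-1$ coordinates. By the
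claim, $q_j \le \lct_{y_i}(Y_i,\Delta_{i,j-1};H_{i,j})$ holds for almost all
$i$, and thus $q_j \le c_j$. So every $q^s$ is at most $c$ in the
lexicographic order. As $c$ is a convex combination of the $q^s$, we have
$q^s = c$ whenever $\theta_s > 0$. Therefore $c$ has at most $d$ non-zero
coordinates, which means $k \le d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat boundaries with bounded denominators. The theorem and its
corollaries are deduced at the end of the section.

\begin{proposition}\label{prop:finite}
Fix positive integers $d,n$ and a real number $a \ge 0$. Then there is an
integer $\ell$ with the following property. If $(X,B)$ is an admissible pair
of dimension $d$ with $nB$ integral and $E$ is a prime divisor over $X$ with
$A_{X,B}(E) \le a$, then $E$ is extracted by a tower over $(X,B)$ of length at
most $\ell$.
\end{proposition}

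We argue by contradiction. Until the proposition is proved, we fix data
$(X_i,B_i,E_i)$, $i \in \NN$, satisfying its assumptions and such that no tower
over $(X_i,B_i)$ of length at most $i$ extracts $E_i$.

\begin{definition}\label{def:system}
A \emph{system of rank $k$} consists of an infinite set $I \subseteq \NN$ and,
for every $i \in I$, a tower $(Y_i,\Delta_i)$ over $(X_i,B_i)$ along $E_i$
together with effective integral divisors $H_{i,1},\ldots,H_{i,k}$ on $Y_i$.
We require the lengths of these towers to be bounded independently of $i$. The
bound may depend on the system.

We write $y_i \in Y_i$ for the centre of $E_i$ and regard $Y_i$ as a germ at
$y_i$. Once numbers $c_1,\ldots,c_k$ are given, we set
$\Delta_{i,j} := \Delta_i + c_1H_{i,1} + \ldots + c_jH_{i,j}$ as before.
The \emph{truncation} of a system is obtained by forgetting the last divisor.
\end{definition}

\begin{lemma}\label{lem:classes}
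There are positive rational numbers $c_1,c_2,\ldots$ and, for every $k \ge 0$,
a non-empty class $\SSS_k$ of systems of rank $k$ such that every system in
$\SSS_k$ has the following properties:
\begin{enumerate}
\item
The pairs $(Y_i,\Delta_{i,k})$ are log canonical.
\item
The system stays in $\SSS_k$ if we replace $I$ with an infinite subset. It also
stays in $\SSS_k$ if we extend each $Y_i$ by a tower over $(Y_i,\Delta_{i,k})$
of length at most one and replace the $H_{i,j}$ with their strict transforms.
\item
For $j = 1,\ldots,k$, the divisor $H_{i,j}$ contains $y_i$ for almost all
$i \in I$, and the thresholds $\lct_{y_i}(Y_i,\Delta_{i,j-1};H_{i,j})$ converge
to $c_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\SSS_0$ be the class of all systems of rank zero. Assume that
$c_1,\ldots,c_k$ and $\SSS_k$ have been constructed. Let $n_k$ be a common
multiple of $n$ and the denominators of $c_1,\ldots,c_k$. Then $n_k\Delta_{i,k}$
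is integral for every system. Let $N$ be the integer that
Proposition~\ref{prop:gain} provides for $d$ and $n_k$. Define
$$
r \ := \ \inf_{\SSS_k}\ \liminf_{i \in I}\ A_{Y_i,\Delta_{i,k}}(E_i),
$$
where the infimum runs over all systems in $\SSS_k$. We have $0 \le r \le a$ by
property~(i) and Remark~\ref{rem:basic}~(ii).

Let $\TTT$ be the class of those systems of rank $k+1$ whose truncation lies in
$\SSS_k$ and which satisfy, for all $i \in I$,
\begin{equation}\label{eq:T}
\begin{gathered}
(Y_i,\ \Delta_{i,k} + \tfrac{1}{N}H_{i,k+1}) \text{ is log canonical},
\\
A_{Y_i,\,\Delta_{i,k} + \frac{1}{N}H_{i,k+1}}(E_i) \ \le \ r - \tfrac{1}{2N}.
\end{gathered}
\end{equation}

\emph{Step 1: The class $\TTT$ is not empty.}
By the definition of $r$ and property~(ii), there is a system in $\SSS_k$ with
$A_{Y_i,\Delta_{i,k}}(E_i) \le r + \frac{1}{2N}$ for all $i \in I$. Apply
Proposition~\ref{prop:gain} to $(Y_i,\Delta_{i,k})$ and $E_i$. The extended
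towers are towers over $(X_i,B_i)$ by Remark~\ref{rem:basic}~(iii), and their
lengths are bounded. By the choice of the $E_i$, the first alternative of that
proposition occurs for only finitely many $i$. We discard these. For the other
$i$, we take the divisor of the second alternative as $H_{i,k+1}$.
Then~\eqref{eq:T} holds, and the truncation lies in $\SSS_k$ by property~(ii).

\emph{Step 2: The number $c_{k+1}$ and the class $\SSS_{k+1}$.}
Consider any system in $\TTT$. Its truncation lies in $\SSS_k$, and so
$A_{Y_i,\Delta_{i,k}}(E_i) > r - \frac{1}{2N}$ holds for almost all $i$.
Comparing with~\eqref{eq:T}, we see that $\ord_{E_i}(H_{i,k+1}) > 0$ for these
$i$. That is, $H_{i,k+1}$ contains $y_i$. Thus, for almost all $i$, we have
$$
t_i \ := \ \lct_{y_i}(Y_i,\Delta_{i,k};H_{i,k+1})
\ \in \ L(d,n_k,\ZZ_{>0}) \cap [\tfrac{1}{N},1].
$$
The number $\limsup t_i$ lies in the closure of $L(d,n_k,\ZZ_{>0})$. By
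Theorem~\ref{thm:acc}, it attains a maximum as the system runs through $\TTT$,
and this maximum is rational. We call it $c_{k+1}$. Note that
$c_{k+1} \ge 1/N$.

Let $\SSS_{k+1}$ consist of the systems in $\TTT$ for which all pairs
$(Y_i,\Delta_{i,k+1})$ are log canonical. To see that there is one, take a
system attaining the maximum and shrink $I$ such that $t_i$ converges to
$c_{k+1}$. By Theorem~\ref{thm:acc}~(i) we have $t_i \ge c_{k+1}$ for almost all
$i$, and we discard the others.

\emph{Step 3: The three properties.}
Property~(i) holds by definition. For $j \le k$, property~(iii) is inherited
from the truncation. For $j = k+1$, we saw in Step~2 that $H_{i,k+1}$ contains
$y_i$ for almost all $i$. Moreover, we have $t_i \ge c_{k+1}$ by~(i), and
$\limsup t_i \le c_{k+1}$ by maximality. So $t_i$ converges to $c_{k+1}$.

For~(ii), passing to an infinite subset of $I$ clearly preserves $\SSS_{k+1}$.
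Now extend each $Y_i$ by a tower over $(Y_i,\Delta_{i,k+1})$ of length at most
one. The new pairs $(Y_i,\Delta_{i,k+1})$ are the log transforms of the old ones
and hence are log canonical. We have
$$
\Delta_{i,k} \ \le \ \Delta_{i,k} + \tfrac{1}{N}H_{i,k+1} \ \le \ \Delta_{i,k+1}.
$$
By Remark~\ref{rem:basic}~(iii), the extension is also a tower over each of the
two smaller boundaries. Therefore the new truncation lies in $\SSS_k$, and
\eqref{eq:T} is preserved by Remark~\ref{rem:basic}~(ii). So the new system lies
in $\SSS_{k+1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Take a system in the class $\SSS_{d+1}$ of Lemma~\ref{lem:classes}. After
discarding finitely many indices, it satisfies the assumptions of
Proposition~\ref{prop:flag} with $k = d+1$. This is a contradiction.
\end{proof}

To pass to general coefficients, we use the following special case of the
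theorem of Han, Liu and Shokurov on decomposable $\RR$-complements.

\begin{theorem}[{\cite{HaLiSh}}]\label{thm:hls}
Fix a positive integer $d$ and a set $\Gamma \subseteq [0,1]$ satisfying the
descending chain condition. Then there is a positive integer $n$ with the
following property. Let $X$ be a klt $d$-fold and $(X,B)$ a log canonical pair
with coefficients in $\Gamma$. Then, near any given point of $X$, there are log
canonical pairs $(X,B_1),\ldots,(X,B_m)$ with $n(K_X+B_j) \sim 0$ such that some
convex combination of the $B_j$ is at least $B$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:hls} at the centre of $E$. The log discrepancy of $E$ is
an affine, decreasing function of the boundary. So
$A_{X,B_j}(E) \le A_{X,B}(E) \le a$ holds for some $j$. By
Proposition~\ref{prop:finite}, the divisor $E$ is extracted by a tower over
$(X,B_j)$ whose length is bounded in terms of $d$, $n$ and $a$. By
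Remark~\ref{rem:basic}~(iii), this is also a tower over $(X,0)$. The log
transforms of the zero divisor are the reduced exceptional divisors, and the
three assertions follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mld}]
By~\cite[Cor.~1.4]{La}, the minimal log discrepancy of a $d$-dimensional pair at
any point is at most $d$. So Theorem~\ref{thm:main} applies with $a = d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:contr}]
Denote the morphism by $\pi$. The divisor $-E$ is $\pi$-ample and
$K_Y = \pi^*K_X + (A_{X,0}(E)-1)E$. If $A_{X,0}(E) \le 1$, then
Proposition~\ref{prop:finite} applies with $B = 0$ and $a = 1$. Otherwise,
$-K_Y$ is $\pi$-ample, and so $Y$ is of Fano type over $X$. Apply
Theorem~\ref{thm:birkar} to $(Y,0)$ near the centre of $E$ on $X$ and set
$B := \pi_*\Theta^+$. Then $(X,B)$ is log canonical and $N(d,1)B$ is integral.
As $\Theta^+$ is effective, we have $A_{X,B}(E) \le 1$. Again
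Proposition~\ref{prop:finite} gives a bound that depends only on $d$.
\end{proof}

\section{Two examples}\label{sec:examples}

The first example is a threefold on which the minimal log discrepancy requires
exactly two lc blow-ups. The second shows that $\ell$ has to depend on $a$.

\begin{example}\label{ex:two}
Consider the hypersurface
$$
X \ := \ V(y^2z - x^3 + z^4 + w^4) \ \subseteq \ \CC^4 .
$$
The origin is its only singular point. The blow-up $Y \to X$ of the origin is
crepant, and its exceptional divisor is the irreducible surface
$E = V(y^2z-x^3) \subseteq \PP_3$. The only singularities of $Y$ are four points
of the form $y^2-x^3+st = 0$, which are terminal. Hence $X$ is canonical, its
minimal log discrepancy at the origin is one, and $E$ is the only divisor
computing it. By the Thom--Sebastiani theorem, every monodromy eigenvalue of the
singularity is a primitive third root of unity times an eighth root of unity. So
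the link is a rational homology sphere, and $X$ is $\QQ$-factorial.

The surface $E$ has cusps along the line $x = y = 0$, and thus $(Y,E)$ is not log
canonical. By Remark~\ref{rem:basic}~(i), an lc blow-up of $X$ with exceptional
divisor $E$ would be isomorphic to $Y$. So one lc blow-up does not extract $E$.

The equation of $X$ is homogeneous of degree $24$ for the weights $(8,9,6,6)$.
The corresponding weighted blow-up $X_1 \to X$ is an lc blow-up, and its
exceptional divisor $G$ has log discrepancy $29-24 = 5$. At the origin of the
$y$-chart, $X_1$ is the cyclic quotient singularity $\frac19(1,1,3)$, and $G$ is
given by the first coordinate. The toric divisor belonging to the vector
$\frac19(1,1,3)$ has log discrepancy $\frac59 + 4 \cdot \frac19 = 1$ over $X$.
Hence it equals $E$, and two lc blow-ups extract $E$.
\end{example}

\begin{example}\label{ex:puiseux}
Let $E$ be the last exceptional curve in the minimal embedded resolution
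$S \to \CC^2$ of a plane branch with $g \ge 1$ Puiseux pairs. The dual graph of
the exceptional curves of $S$ has $g+1$ ends.

Assume that $k$ lc blow-ups extract $E$. They are centred at closed points, so
they define a projective morphism $X_k \to \CC^2$ with $k$ exceptional curves. In
each step, the different on the new curve has degree less than two, and every
singular point on this curve contributes at least $1/2$ to it. Hence $X_k$ has at
most $3k$ singular points. These are klt, so each of their resolution graphs has
at most three ends. Consequently, the dual graph over $\CC^2$ of the minimal
resolution of $X_k$ has at most $10k$ ends. This resolution dominates $S$, and
blowing up a point never lowers the number of ends. We conclude
$k \ge (g+1)/10$.
\end{example}

\end{document}
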